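\documentclass[oneside]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\title{A short proof that the elliptic $GL(n)$ dynamical quantum group is an $\mathfrak{h}$-Hopf algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\De{\Delta}
\def\ep{\varepsilon}\def\ze{\zeta}\def\th{\theta}\def\la{\lambda}
\def\rh{\rho}\def\om{\omega}\def\Om{\Omega}\def\ph{\varphi}
\def\hf{\mathfrak{h}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\Fell{\mathcal{F}_{\mathrm{ell}}}\def\F{\mathcal{F}}\def\G{\mathcal{G}}
\def\Id{\mathrm{Id}}\def\Rc{\check R}\def\Rop{\mathsf{R}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\bc{\mathbf{c}}
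\def\bz{\mathbf{z}}\def\bw{\mathbf{w}}

\begin{document}
\maketitle
\begin{abstract}
Hartwig proved that the elliptic determinant of the $\hf$-bialgebroid
$\Fell(M(n))$ is central for all values of the spectral parameters, and that
inverting it yields an $\hf$-Hopf algebroid $\Fell(GL(n))$. We give a short,
self-contained proof. A single application of the addition formula for theta
functions shows how the R-matrix acts on an explicit family of products. From
this we obtain the elliptic minors, the equality of their left and right
versions, Cramer's rule and the centrality of the determinant. We use no
exterior algebras, no cobraiding and no Yang-Baxter equation, and singular
spectral parameters are covered by the same argument as generic ones.
\end{abstract}
\tableofcontents

\section{Introduction}

Felder \cite{Fe} associated a quantum group to the elliptic solution of the
quantum dynamical Yang-Baxter equation. Its quantum determinant was studied in
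\cite{FV96} for $\mathfrak{sl}_2$ and in \cite{FV97,TV01,ZSY} for
$\mathfrak{sl}_n$, where centrality is approached through the fusion procedure
of \cite{KS}. These papers deal with L-operators that depend meromorphically on
the spectral parameter, so it is enough to consider generic values of it. A
version with formal series is treated in \cite{Ko}.

The $\hf$-Hopf algebroids of Etingof and Varchenko \cite{EV} make it possible to
regard a dynamical quantum group as an abstract algebra. This was carried out by
Koelink, van Norden and Rosengren \cite{KNR} for elliptic $GL(2)$, by Koelink and
van Norden \cite{KN} for trigonometric $GL(n)$ without spectral parameter, and by
Hartwig \cite{Ha} for elliptic $GL(n)$. Hartwig's algebra $\Fell(M(n))$ has
separate generators $e_{ij}(z)$ for each $z\in\C^\times$. Hence one cannot pass
from generic to special $z$ by continuity, and an identity is lost wherever a
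product of R-matrices vanishes.

The main result of \cite{Ha} is that the determinant $\det(w)$ is grouplike and
central for every $w$, and that the localization at the determinants has an
antipode given by minors. The proof there constructs two exterior comodule
algebras and finds their bases. It identifies the two resulting kinds of minors
by means of a braid monoid action and the Cherednik operator. Centrality is then
derived from a unitary cobraiding, with one additional argument for the zeros of
the pairing on $2\times2$ minors and another for one remaining family of
parameters. We know of no other proof for this algebra.

In this paper we prove the same result (Theorems \ref{thm:det} and
\ref{thm:antipode}) directly from the defining relations. The determinant is a
sum of products of $n$ generators. To compare $e_{ij}(z)\det(w)$ with
$\det(w)e_{ij}(z)$, we move the parameter $z$ only part of the way through these
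products, once from the left and once from the right. At every position the
coefficients are given by one product formula, the same for both directions. The
two moves produce scalar factors, and the meeting point can always be chosen so
that neither factor is zero. The same product formula, at a special value of
$z$, is the row expansion of the minors.

Several ingredients have earlier sources. Moving one L-operator through a
product of others is the basic step of fusion \cite{KS}, and the R-matrix in the
opposite direction is also used at singular points in \cite{Ha}. The numerators
in our product formula are, up to normalization, the elliptic weight functions of
one variable \cite{TV97,FTV}, see \cite[Section 2]{RTV}, evaluated here at
dynamical instead of spectral variables. The theta identity we need is the one
behind their exchange relations, and we express it through a form of the
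Shibukawa-Ueno operator \cite{SU}. The formulas for the minors and the antipode
are Hartwig's, and the passage from Cramer's rule to the antipode follows
\cite{KNR,Ha}. Our contribution is the use of these products inside the algebra,
together with the choice of the meeting point.

Section \ref{sec:prel} contains the R-matrix and the theta identity, and Section
\ref{sec:alg} the definition of $\Fell(M(n))$. The product formula is proved in
Section \ref{sec:weight} and applied to minors in Section \ref{sec:minors}. In
Section \ref{sec:det} we prove centrality and construct the antipode.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $n\ge2$ and $N=\{1,\ldots,n\}$. (For $n=1$ the algebra is commutative and
the results are immediate.) Fix $0<p,q<1$ with
\begin{equation}\label{eq:generic}
q^{2m}\notin p^\Z\qquad\text{for }1\le m\le n.
\end{equation}
This is weaker than the assumption in \cite{Ha} that $p$ and $q$ are
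multiplicatively independent. Put
\[
\th(z)=\prod_{j\ge0}(1-zp^j)(1-p^{j+1}/z),\qquad [x]=q^x\th(q^{-2x}).
\]
The function $[x]$, called $E(x)$ in \cite{Ha}, is entire and odd, and it
vanishes exactly when $q^{2x}\in p^\Z$. With $[x\pm y]=[x+y][x-y]$, the classical
addition formula reads
\begin{equation}\label{eq:add}
[A\pm B][C\pm D]=[A\pm D][C\pm B]+[A\pm C][B\pm D].
\end{equation}

Let $\hf$ be the space of traceless diagonal $n\times n$ matrices and
$\om(i)\in\hf^*$ the $i$th diagonal entry, so that $\sum_i\om(i)=0$. For
$\ze\in\hf^*$ put $\ze_{ab}=\ze(E_{aa}-E_{bb})$. Thus
$\om(i)_{ab}=\de_{ia}-\de_{ib}$. Let $M$ be the field of meromorphic functions of
$\ze\in\hf^*$, and $(T_\al f)(\ze)=f(\ze+\al)$. If $a\ne b$, then
$[\ze_{ab}+x]$ is a nonzero element of $M$ for every $x\in\C$.

A \emph{word} is a sequence $\ba=a_0a_1\ldots a_{m-1}$ of elements of $N$.
Positions are numbered from $0$, and $\om(\ba)=\sum_r\om(a_r)$. An
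\emph{ordering} of $I\subseteq N$ is a word listing each element of $I$ once.

\subsection{The elliptic R-matrix}
In the conventions of \cite{Ha}, Felder's R-matrix has the nonzero entries
$R^{aa}_{aa}=1$ and, for $a\ne b$,
\[
R_{ab}^{ab}(\ze,z)=\frac{\th(z)\th(q^{2\ze_{ab}+2})}{\th(q^2z)\th(q^{2\ze_{ab}})},
\qquad
R_{ab}^{ba}(\ze,z)=\frac{\th(q^2)\th(q^{-2\ze_{ab}}z)}{\th(q^2z)\th(q^{-2\ze_{ab}})}.
\]
We remove the poles in $z$ and include a flip, setting
$\Rc(v)_{ab,cd}=[v+1]R_{ba}^{cd}(\ze,q^{2v})$. Since $\th(q^{2x})=-q^x[x]$, this
is the matrix over $M$, defined for every $v\in\C$, with entries
\begin{equation}\label{eq:R}
\Rc(v)_{aa,aa}=[v+1],\quad
\Rc(v)_{ab,ab}=\frac{[1][\ze_{ab}+v]}{[\ze_{ab}]},\quad
\Rc(v)_{ba,ab}=\frac{[v][\ze_{ab}+1]}{[\ze_{ab}]}
\end{equation}
for $a\ne b$, and zeros elsewhere. A nonzero entry $\Rc(v)_{\ba\bb}$ has
$\om(\ba)=\om(\bb)$ and is invariant under $T_{\om(\ba)}$.

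For words of any fixed length, let $\Rc_k(v)$ be the following matrix. Its
$(\ba,\bb)$ entry is zero unless $\ba$ and $\bb$ agree outside the positions $k$
and $k+1$, and then it is $\Rc(v)_{a_ka_{k+1},b_kb_{k+1}}$ with $\ze$ replaced by
$\ze-\om(a_0\ldots a_{k-1})$. On a row vector $\phi$, viewed as an $M$-valued
function on words, it acts by
\begin{equation}\label{eq:action}
(\phi\Rc_k(v))(\ba)=
\begin{cases}
[v+1]\phi(\ba),& a_k=a_{k+1},\\[4pt]
\dfrac{[v][c+1]\phi(\ba')+[1][c+v]\phi(\ba)}{[c]},& a_k\ne a_{k+1}.
\end{cases}
\end{equation}
Here $\ba'$ is $\ba$ with $a_k$ and $a_{k+1}$ interchanged, and
$c=(\ze-\om(a_0\ldots a_{k-1}))_{a_ka_{k+1}}$.

\subsection{A theta function identity}
The second case of \eqref{eq:action} suggests the operator
\[
(\Rop_vf)(x,y)=\frac{[v][x-y+1]f(y,x)+[1][x-y+v]f(x,y)}{[x-y]}.
\]

\begin{lem}\label{lem:theta}
The functions
\[
f_v(x,y)=\frac{[v-1-x][-y]}{[x-y]},\qquad g_v(x,y)=\frac{[x+1][v-y]}{[x-y]}
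\]
satisfy $\Rop_vf_v=[v-1]g_v$ and $\Rop_{-v}g_v=-[v+1]f_v$.
\end{lem}
\begin{proof}
After multiplication by $[x-y]^2$, the first identity becomes
\[
[v][x][x-y+1][v-1-y]=[x+1][v-1][v-y][x-y]+[x-y+v][y][1][v-1-x].
\]
This is \eqref{eq:add} with $A=(v+x)/2$, $B=(v-x)/2$, $C=A-y$, $D=1-B$.
The substitution $(x,y)\mapsto(-1-y,-1-x)$ commutes with $\Rop_{-v}$ and sends
$f_{-v}$ to $-g_v$ and $g_{-v}$ to $-f_v$. It therefore turns the first identity
for $-v$ into the second one.
\end{proof}

\section{The algebra $\Fell(M(n))$}\label{sec:alg}

\subsection{$\hf$-Hopf algebroids}
We use the definitions of \cite{EV,KR}. An \emph{$\hf$-algebra} is a unital
algebra $A=\bigoplus_{\al,\be\in\hf^*}A_{\al\be}$, bigraded by $\hf^*$, with two
embeddings of $M$ in $A_{00}$, written $f\mapsto f(\la)$ and $f\mapsto f(\rh)$,
such that
\[
f(\la)t=tf(\la+\al),\qquad f(\rh)t=tf(\rh+\be)\qquad(t\in A_{\al\be}).
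\]
Morphisms respect the bigrading and both embeddings. The $\hf$-algebra
$A\widetilde\otimes A$ is the quotient of
$\bigoplus A_{\al\gamma}\otimes A_{\gamma\be}$ by the relations
$f(\rh)t\otimes t'=t\otimes f(\la)t'$, with the embeddings $f(\la)\otimes1$ and
$1\otimes f(\rh)$. The difference operators $\sum f_iT_{\al_i}$ form an
$\hf$-algebra $D_\hf$, in which $fT_{-\al}$ has bidegree $(\al,\al)$ and both
embeddings are $f\mapsto fT_0$. An \emph{$\hf$-bialgebroid} is an $\hf$-algebra
with a coassociative morphism $\De:A\to A\widetilde\otimes A$ and a morphism
$\ep:A\to D_\hf$ which is a counit for it, under the identifications
$T_{-\al}\otimes t=t=t\otimes T_{-\be}$ for $t\in A_{\al\be}$.

An \emph{$\hf$-Hopf algebroid} has in addition a linear map $S:A\to A$ with
\begin{equation}\label{eq:S1}
S(f(\rh)t)=S(t)f(\la),\qquad S(tf(\la))=f(\rh)S(t),
\end{equation}
such that, for $t\in A_{\al\be}$ and $\De(t)=\sum t'\otimes t''$,
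\begin{equation}\label{eq:S2}
\sum t'S(t'')=(\ep(t)1)(\la),\qquad \sum S(t')t''=(\ep(t)1)(\rh+\al).
\end{equation}
Here $\ep(t)1\in M$ is the image of the constant function $1$ under $\ep(t)$.

\subsection{Generators and relations}
The algebra $\F=\Fell(M(n))$ is generated by two commuting copies of $M$ and by
elements $e_{ij}(z)$ of bidegree $(\om(i),\om(j))$, for $i,j\in N$ and
$z\in\C^\times$. For words $\ba,\bb$ and a tuple $\bz$ of the same length $m$,
write
\[
e_{\ba\bb}(\bz)=e_{a_0b_0}(z_0)\cdots e_{a_{m-1}b_{m-1}}(z_{m-1}).
\]
The relations are
\begin{equation}\label{eq:shift}
e_{ij}(z)f(\la)=f(\la-\om(i))e_{ij}(z),\qquad
e_{ij}(z)f(\rh)=f(\rh-\om(j))e_{ij}(z),
\end{equation}
and, for all two-letter words $\ba,\bb$ and whenever $z_1/z_2=q^{2v}$,
\begin{equation}\label{eq:RLL}
\sum_\bc\Rc(v)_{\ba\bc}(\la)\,e_{\bc\bb}(z_1,z_2)
=\sum_\bc\Rc(v)_{\bc\bb}(\rh)\,e_{\ba\bc}(z_2,z_1).
\end{equation}

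\begin{rem}
This is the algebra of \cite[Sections 3.2 and 4]{Ha}, residual relations
included. There one imposes the RLL relations with $R(\ze,z_1/z_2)$ replaced by
$\lim_{z\to z_1/z_2}\ph(z)R(\ze,z)$, for each meromorphic $\ph$ such that the
limits occurring in the relation exist. The choice $\ph(z)=\th(q^2z)$ gives
\eqref{eq:RLL}. Conversely, if $\ba$ or $\bb$ has two different letters, the
relation involves some $R_{ab}^{ba}$ with $a\neq b$. Since
$\th(q^2z)R_{ab}^{ba}(\ze,z)$ is a nonzero element of $M$ for every $z$, the
quotient $\ph(z)/\th(q^2z)$ must be regular at $z_1/z_2$, and we get a multiple
of \eqref{eq:RLL}. Otherwise the relation only says that $e_{ab}(z_1)$ and
$e_{ab}(z_2)$ commute. This follows from \eqref{eq:RLL} for $(z_1,z_2)$ or for
$(z_2,z_1)$, because $[1+v]$ and $[1-v]$ cannot both vanish.
\end{rem}

The $\hf$-bialgebroid structure on $\F$ is determined by
\[
\De(e_{ij}(z))=\sum_l e_{il}(z)\otimes e_{lj}(z),\qquad
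\ep(e_{ij}(z))=\de_{ij}T_{-\om(i)}.
\]
To see that $\De$ respects \eqref{eq:RLL}, use the relation in the first tensor
factor, move the coefficient across the tensor sign, and use it in the second.
The counit sends both sides of \eqref{eq:RLL} to $\Rc(v)_{\ba\bb}T_{-\om(\ba)}$.

\subsection{Moving a spectral parameter}
\begin{dfn}
Let $\Phi=(\Phi^\pi(\ba))$ be a matrix over $M$, with rows $\pi$ in a finite set
and columns the words of length $m$. Let $X=(X_{\pi\sigma})$ be a square matrix
over $\F$. We say that $\Phi$ \emph{carries $X$ at} $\bz\in(\C^\times)^m$ if
\begin{equation}\label{eq:carry}
\sum_\ba\Phi^\pi(\ba;\la)\,e_{\ba\bb}(\bz)=\sum_\sigma\Phi^\sigma(\bb;\rh)\,X_{\pi\sigma}
\qquad\text{for all $\pi$ and $\bb$.}
\end{equation}
\end{dfn}
Multiplying $\Phi$ by a nonzero complex number does not affect this property.

\begin{lem}\label{lem:move}
Let $z_{k+1}/z_k=q^{2v}$, and let $\bz'$ be $\bz$ with $z_k$ and $z_{k+1}$
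interchanged. If $\Phi$ carries $X$ at $\bz$, then $\Phi\Rc_k(v)$ carries $X$ at
$\bz'$.
\end{lem}
\begin{proof}
Multiply \eqref{eq:RLL} on both sides by generators and bring the coefficients
to the left using \eqref{eq:shift}. This gives
\[
\sum_\bc\Rc_k(v)_{\ba\bc}(\la)\,e_{\bc\bb}(\bz')
=\sum_\bc\Rc_k(v)_{\bc\bb}(\rh)\,e_{\ba\bc}(\bz).
\]
Now multiply on the left by $\Phi^\pi(\ba;\la)$, sum over $\ba$, and apply
\eqref{eq:carry} on the right hand side.
\end{proof}

\section{Weight functions}\label{sec:weight}
This section is only about matrices over $M$. Fix $1\le d\le n$ and $u\in\C$.
For $I\subseteq N$ with $\#I=d$, and words $\ba$ of length $d$, put
\[
F(\ba)=\prod_{r<s}[\ze_{a_ra_s}],\qquad
\Om^I(\ba)=\begin{cases}1/F(\ba),&\text{if $\ba$ is an ordering of $I$,}\\
0,&\text{otherwise.}\end{cases}
\]

Let $i\in N$, possibly with $i\in I$. A word $\ba=a_0\ldots a_d$ has \emph{type}
$(i,I)$ if it arises by inserting the letter $i$ into an ordering of $I$. For
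such a word set
\[
x_r=\ze_{a_ri}-\#\{s<r:a_s=a_r\}\qquad(0\le r\le d).
\]
Thus $x_r=0$ at the first occurrence of $i$, and $x_r=-1$ at the second
occurrence if there is one. All other $x_r$ are nonconstant. For $0\le k\le d$
define
\begin{equation}\label{eq:Psi}
\Psi_k^{i,I}(\ba)=
\frac{[u+k-1-x_k]\prod_{r<k}[x_r+1]\prod_{r>k}[-x_r]}{\prod_{r<s}[x_r-x_s]},
\end{equation}
and let $\Psi_k^{i,I}(\ba)=0$ if $\ba$ is not of type $(i,I)$. The denominator is
a nonzero element of $M$. We regard $\Psi_k$ as a matrix with rows $(i,I)$.

\begin{lem}\label{lem:exchange}
For $0\le k<d$,
\[
\Psi_k\Rc_k(u+k)=[u+k-1]\Psi_{k+1},\qquad
\Psi_{k+1}\Rc_k(-u-k)=-[u+k+1]\Psi_k.
\]
\end{lem}
\begin{proof}
It suffices to evaluate row $(i,I)$ on a word $\ba$ of type $(i,I)$. With
$v=u+k$ we have
\[
\Psi_k^{i,I}(\ba)=Cf_v(x_k,x_{k+1}),\qquad
\Psi_{k+1}^{i,I}(\ba)=Cg_v(x_k,x_{k+1}),
\]
where the common factor $C$ is symmetric in $x_k$ and $x_{k+1}$.

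If $a_k\ne a_{k+1}$, interchanging these letters interchanges $x_k$ and
$x_{k+1}$ and fixes the other $x_r$. Moreover $c=x_k-x_{k+1}$ in
\eqref{eq:action}. So both claims are Lemma \ref{lem:theta}.

If $a_k=a_{k+1}$, then $(x_k,x_{k+1})=(0,-1)$. The claims follow from
$f_v(0,-1)=[v-1]$, $g_v(0,-1)=[v+1]$ and the first case of \eqref{eq:action}.
\end{proof}

The two ends of this family are simple. Define
\[
\Phi^{i,I}(\ba)=\de_{ia_0}\,\Om^I(a_1\ldots a_d;\ze-\om(i)).
\]
When $d=n$, necessarily $I=N$, and we also define
\[
\widetilde\Phi^{i,N}(\ba)=\Om^N(a_0\ldots a_{n-1})\,\de_{ia_n}.
\]

\begin{prop}\label{prop:product}
For $1\le k\le d$,
\begin{equation}\label{eq:fromleft}
\Phi\,\Rc_0(u)\Rc_1(u+1)\cdots\Rc_{k-1}(u+k-1)=\prod_{m=0}^{k-2}[u+m]\cdot\Psi_k.
\end{equation}
For $d=n$ and $0\le k\le n-1$,
\begin{equation}\label{eq:fromright}
\widetilde\Phi\,\Rc_{n-1}(-u-n+1)\cdots\Rc_k(-u-k)
=(-1)^{n-k}\prod_{m=k+1}^{n-1}[u+m]\cdot\Psi_k.
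\end{equation}
\end{prop}
\begin{proof}
The product $\prod_{r>0}[-x_r]$ in $\Psi_0^{i,I}(\ba)$ vanishes unless $x_0=0$,
that is, unless $a_0=i$. In that case it cancels $\prod_{r>0}[x_0-x_r]$ in the
denominator, and $x_r-x_s=(\ze-\om(i))_{a_ra_s}$ for $r,s>0$. Hence
$\Psi_0=[u-1]\Phi$.

For $d=n$ the letter $i$ occurs twice, so $\prod_{r<n}[x_r+1]$ vanishes unless
$x_n=-1$, that is, unless $a_n=i$. In that case it cancels
$\prod_{r<n}[x_r-x_n]$, and $x_r-x_s=\ze_{a_ra_s}$ for $r,s<n$. Hence
$\Psi_n=[u+n]\widetilde\Phi$.

Iterating Lemma \ref{lem:exchange} now gives \eqref{eq:fromleft} multiplied by
$[u-1]$, and \eqref{eq:fromright} multiplied by $[u+n]$. For generic $\ze$ all
matrix entries are entire in $u$, so these factors can be cancelled.
\end{proof}

\section{Elliptic quantum minors}\label{sec:minors}

\subsection{Definition}
For $w\in\C^\times$ put $w_r=q^{2r}w$ and $\bw_d=(w_0,\ldots,w_{d-1})$. For
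$I,J\subseteq N$ with $\#I=\#J=d\ge1$, define
\begin{equation}\label{eq:minor}
\xi_I^J(w)=F(\bb;\rh)\sum_\ba\Om^I(\ba;\la)\,e_{\ba\bb}(\bw_d),
\end{equation}
where $\bb$ is the increasing ordering of $J$. These are the right elliptic
minors of \cite[Section 6.1]{Ha}. The \emph{elliptic determinant} is
$\det(w)=\xi_N^N(w)$. We will show that $\Om$ carries the matrix of minors at
$\bw_d$, which means
\begin{equation}\label{eq:Om}
\sum_\ba\Om^I(\ba;\la)\,e_{\ba\bb}(\bw_d)=\sum_J\Om^J(\bb;\rh)\,\xi_I^J(w)
\end{equation}
for all $I$ of size $d$ and all words $\bb$ of length $d$.

Given $z\in\C^\times$, choose $u$ with $w/z=q^{2u}$, and put
\[
\bz_k=(w_0,\ldots,w_{k-1},z,w_k,\ldots,w_{d-1})\qquad(0\le k\le d).
\]

\begin{lem}\label{lem:left}
Assume \eqref{eq:Om} for a given $d$. If $1\le k\le d$ and $[u+m]\ne0$ for
$0\le m\le k-2$, then $\Psi_k$ carries the matrix
$X_{(i,I),(j,J)}=e_{ij}(z)\xi_I^J(w)$ at $\bz_k$.
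\end{lem}
\begin{proof}
Multiply \eqref{eq:Om} on the left by $e_{ij}(z)$ and use \eqref{eq:shift}. The
result says that $\Phi$ carries $X$ at $\bz_0$. Since $w_r/z=q^{2(u+r)}$, Lemma
\ref{lem:move} shows that the left hand side of \eqref{eq:fromleft} carries $X$
at $\bz_k$. It is a nonzero multiple of $\Psi_k$.
\end{proof}

\subsection{Row expansion and equality of left and right minors}
For $i\notin I$ put $P^{i,I}=\prod_{a\in I}[\ze_{ai}+1]$, a nonzero element of
$M$.

\begin{thm}\label{thm:minors}
a) Identity \eqref{eq:Om} holds for $1\le d\le n$.

b) Let $1\le d<n$, $\#I=d$, $\#K=d+1$ and $i\in N$. Then
\begin{equation}\label{eq:row}
\sum_{j\in K}P^{j,K\setminus\{j\}}(\rh)\,e_{ij}(q^{2d}w)\,\xi_I^{K\setminus\{j\}}(w)
=\begin{cases}P^{i,I}(\la)\,\xi_{I\cup\{i\}}^K(w),&i\notin I,\\0,&i\in I.\end{cases}
\end{equation}
\end{thm}
\begin{proof}
Part a) is trivial for $d=1$. Assuming it for some $d<n$, we prove b) for $d$ and
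a) for $d+1$. Take $z=w_d$ and $u=-d$, so that $\bz_d=\bw_{d+1}$. The numbers
$[-d],\ldots,[-2]$ are nonzero by \eqref{eq:generic}, so Lemma \ref{lem:left}
applies with $k=d$. The numerator of $\Psi_d$ is now $-\prod_{r=0}^d[x_r+1]$.
Therefore
\[
\Psi_d^{i,I}=-[1]P^{i,I}\,\Om^{I\cup\{i\}}\quad(i\notin I),\qquad
\Psi_d^{i,I}=0\quad(i\in I).
\]
Let $Z_K$ denote the left hand side of \eqref{eq:row}. Lemma \ref{lem:left}
states that, for every word $\bb$ of length $d+1$,
\begin{equation}\label{eq:step}
\sum_K\Om^K(\bb;\rh)\,Z_K=
\begin{cases}
P^{i,I}(\la)\sum_\ba\Om^{I\cup\{i\}}(\ba;\la)\,e_{\ba\bb}(\bw_{d+1}),&i\notin I,\\
0,&i\in I.
\end{cases}
\end{equation}
Choosing for $\bb$ the increasing ordering of $K$ gives \eqref{eq:row}. For
$i\notin I$, substitute \eqref{eq:row} back into \eqref{eq:step} and cancel
$P^{i,I}(\la)$. This gives a) for $d+1$.
\end{proof}

By a), any ordering $\bb$ of $J$ may be used in \eqref{eq:minor}. Part b)
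identifies our minors with the left minors of \cite{Ha}, which are the right hand
sides in the next formula.

\begin{cor}\label{cor:leftright}
Put $G(\ba)=\prod_{r<s}[\ze_{a_sa_r}+1]$. For any ordering $\ba$ of $I$,
\[
\xi_I^J(w)=\sum_{\bb}\frac{G(\bb;\rh)}{G(\ba;\la)}\,e_{\ba\bb}(w_{d-1},\ldots,w_1,w_0),
\]
where $\bb$ runs over the orderings of $J$.
\end{cor}
\begin{proof}
Use \eqref{eq:row} and induction on $d$. If $\ba'$ is an ordering of $I'$ and
$i\notin I'$, then $G(i\ba')=P^{i,I'}G(\ba')$, and $G(\ba')$ is invariant under
$T_{\om(i)}$. So the coefficients pass through the new generator unchanged and
combine as stated.
\end{proof}

\subsection{Cramer's rule}
Write $\hat\imath=N\setminus\{i\}$ and $Q_i=\prod_{a\ne i}[\ze_{ai}]$. Define
\begin{equation}\label{eq:adj}
\hat e_{ij}(z)=\frac{Q_i(\rh)}{Q_j(\la)}\,\xi_{\hat\jmath}^{\hat\imath}(q^{-2(n-1)}z).
\end{equation}

\begin{cor}\label{cor:cramer}
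For all $i,j\in N$ and $z\in\C^\times$,
\[
\sum_l\hat e_{il}(z)e_{lj}(z)=\de_{ij}\det(q^{-2(n-1)}z)=\sum_le_{il}(z)\hat e_{lj}(z).
\]
\end{cor}
\begin{proof}
Let $w=q^{-2(n-1)}z$. Take $d=n$ and $\bb=\bb'j$ in \eqref{eq:Om}, with $\bb'$
the increasing ordering of $\hat\imath$, and group the terms by the last letter
$l$ of $\ba$. Since $F(\ba'l)=F(\ba')Q_l$ for an ordering $\ba'$ of $\hat l$,
multiplication by $F(\bb';\rh)Q_i(\rh)$ gives the first equality.

Next, $Q_l(\ze-\om(l))=P^{l,\hat l}$, so by \eqref{eq:shift}
\[
\sum_le_{il}(z)\hat e_{lj}(z)
=Q_j(\la-\om(i))^{-1}\sum_lP^{l,\hat l}(\rh)\,e_{il}(z)\,\xi_{\hat\jmath}^{\hat l}(w).
\]
By \eqref{eq:row} with $I=\hat\jmath$ and $K=N$, this equals $\de_{ij}\det(w)$.
\end{proof}

\section{The elliptic determinant}\label{sec:det}

\subsection{Centrality}

\begin{thm}\label{thm:det}
For every $w\in\C^\times$:

a) $\De(\det(w))=\det(w)\otimes\det(w)$ and $\ep(\det(w))=1$;

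b) $\det(w)$ lies in the center of $\Fell(M(n))$.
\end{thm}
\begin{proof}
a) Let $\bb=12\ldots n$. By \eqref{eq:minor} and \eqref{eq:Om},
\begin{align*}
\De(\det(w))&=\sum_{\ba,\bc}\Om^N(\ba;\la)e_{\ba\bc}(\bw_n)\otimes F(\bb;\rh)e_{\bc\bb}(\bw_n)\\
&=\sum_\bc\Om^N(\bc;\rh)\det(w)\otimes F(\bb;\rh)e_{\bc\bb}(\bw_n).
\end{align*}
Moving $\Om^N(\bc)$ across the tensor sign gives $\det(w)\otimes\det(w)$. Only
the term $\ba=\bb$ of \eqref{eq:minor} contributes to the counit, and it gives
$T_{-\om(\bb)}=1$.

b) The determinant has bidegree $(0,0)$, so it commutes with $f(\la)$ and
$f(\rh)$. Let $z\in\C^\times$ be arbitrary, $w/z=q^{2u}$ and $d=n$. By
\eqref{eq:generic}, at most one of $[u],[u+1],\ldots,[u+n-1]$ is zero. We can
therefore choose $k$ with $1\le k\le n-1$ such that
\[
[u+m]\ne0\qquad\text{for all }m\in\{0,\ldots,n-1\}\setminus\{k-1,k\}.
\]
By Lemma \ref{lem:left}, $\Psi_k$ carries $\big(e_{ij}(z)\det(w)\big)_{ij}$ at
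$\bz_k$.

On the other hand, multiplying \eqref{eq:Om} on the right by $e_{ij}(z)$ shows
that $\widetilde\Phi$ carries $\big(\det(w)e_{ij}(z)\big)_{ij}$ at $\bz_n$. By
Lemma \ref{lem:move}, the left hand side of \eqref{eq:fromright} carries this
matrix at $\bz_k$. The scalar in \eqref{eq:fromright} is nonzero, so $\Psi_k$
does too. Subtracting the two instances of \eqref{eq:carry}, we get
\[
\sum_l\Psi_k^{l,N}(\bb;\rh)\big(e_{il}(z)\det(w)-\det(w)e_{il}(z)\big)=0
\qquad\text{for all $i$ and $\bb$.}
\]
Take for $\bb$ the word of type $(j,N)$ that begins and ends with $j$ and is
increasing in between. Only $l=j$ contributes. As $0<k<n$, the positions $0$ and
$n$ each give the factor $[1]$ in the numerator of \eqref{eq:Psi}, and every
other factor has a nonconstant argument. Thus $\Psi_k^{j,N}(\bb)$ is a nonzero
element of the field $M$, and $e_{ij}(z)\det(w)=\det(w)e_{ij}(z)$.
\end{proof}

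\subsection{The antipode}
Let $\G=\Fell(GL(n))$ be the localization of $\F$ at the central elements
$\det(w)$, $w\in\C^\times$, with $\det(w)^{-1}$ of bidegree $(0,0)$. By Theorem
\ref{thm:det} a) and the universal property of localization, $\De$ and $\ep$
extend to $\G$, with $\det(w)^{-1}$ grouplike. The existence of $\ep$ shows that
$\G\neq0$, and the bialgebroid axioms hold because they hold on generators.

\begin{thm}\label{thm:antipode}
The $\hf$-bialgebroid $\Fell(GL(n))$ is an $\hf$-Hopf algebroid. Its antipode is
the algebra anti-homomorphism with
\begin{gather*}
S(f(\la))=f(\rh),\qquad S(f(\rh))=f(\la),\qquad S(\det(z)^{-1})=\det(z),\\
S(e_{ij}(z))=\frac{\prod_{a\ne i}[\rh_{ai}]}{\prod_{a\ne j}[\la_{aj}]}\,
\det(q^{-2(n-1)}z)^{-1}\,\xi_{\hat\jmath}^{\hat\imath}(q^{-2(n-1)}z).
\end{gather*}
\end{thm}
\begin{proof}
Denote the proposed value of $S(e_{ij}(z))$ by $\bar e_{ij}(z)$. It has bidegree
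$(-\om(j),-\om(i))$. By Corollary \ref{cor:cramer} and centrality, the matrix
$(\bar e_{ij}(z))$ is a two-sided inverse of $(e_{ij}(z))$. It follows that the
reversed products
\[
\bar e_{\ba\bb}(\bz)=\bar e_{a_{m-1}b_{m-1}}(z_{m-1})\cdots\bar e_{a_0b_0}(z_0)
\]
form a two-sided inverse of the matrix $L(\bz)=(e_{\ba\bb}(\bz))$.

\medskip\noindent\textbf{Step 1.}\;
We show that the formulas define an anti-homomorphism $S:\F\to\G$. The relations
\eqref{eq:shift} are respected because of the bidegree of $\bar e_{ij}(z)$. Drop
$v$ from the notation in \eqref{eq:RLL}. Since $\Rc_{\bc\bb}$ is invariant under
$T_{\om(\bc)}$, the coefficient $\Rc_{\bc\bb}(\rh)$ commutes with
$e_{\ba\bc}(z_2,z_1)$. So \eqref{eq:RLL} is the matrix identity
$\Rc(\la)L(z_1,z_2)=L(z_2,z_1)\Rc(\rh)$, and in $\G$ it implies
\[
\Rc(\rh)L(z_1,z_2)^{-1}=L(z_2,z_1)^{-1}\Rc(\la).
\]
In the same way $\Rc_{\ba\bc}(\rh)$ commutes with $\bar e_{\bc\bb}(z_1,z_2)$.
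Hence the $(\ba,\bb)$ entry of the last identity is
\[
\sum_\bc\bar e_{\bc\bb}(z_1,z_2)\,\Rc_{\ba\bc}(\rh)
=\sum_\bc\bar e_{\ba\bc}(z_2,z_1)\,\Rc_{\bc\bb}(\la),
\]
which is the image of \eqref{eq:RLL} under $S$.

\medskip\noindent\textbf{Step 2.}\;
We verify the axioms on $\F$. Condition \eqref{eq:S1} is clear, and $S$ sends
bidegree $(\al,\be)$ to $(-\be,-\al)$. It follows that
$t'\otimes t''\mapsto t'S(t'')$ and $t'\otimes t''\mapsto S(t')t''$ are well
defined on the matrix tensor product. The algebra $\F$ is spanned by the elements
$t=f(\la)g(\rh)e_{\ba\bb}(\bz)$, for which $\ep(t)1=\de_{\ba\bb}fg$. For these,
\begin{align*}
\sum t'S(t'')&=f(\la)\sum_\bc e_{\ba\bc}(\bz)\bar e_{\bc\bb}(\bz)\,g(\la)
=\de_{\ba\bb}(fg)(\la),\\
\sum S(t')t''&=\sum_\bc\bar e_{\ba\bc}(\bz)\,(fg)(\rh)\,e_{\bc\bb}(\bz)
=\de_{\ba\bb}(fg)(\rh+\om(\ba)).
\end{align*}
This is \eqref{eq:S2}.

\medskip\noindent\textbf{Step 3.}\;
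For $t=\det(z)$, \eqref{eq:S2} gives $\det(z)S(\det(z))=1$. So $S(\det(z))$ is
invertible, and $S$ extends to an anti-homomorphism $\G\to\G$ with
$S(\det(z)^{-1})=\det(z)$. It satisfies \eqref{eq:S1}. Since $\det(z)^{-1}$ is
central and grouplike of bidegree $(0,0)$, replacing $t$ by $t\det(z)^{-1}$
changes neither side of the equations \eqref{eq:S2}. Hence they hold on all of
$\G$.
\end{proof}

\section{Concluding remarks}
The arguments of Sections \ref{sec:weight}--\ref{sec:det} use that $[x]$ is odd,
entire and satisfies \eqref{eq:add}, that $[1]\ne0$, and that it has no two zeros
differing by one of $1,\ldots,n-1$. They therefore also apply to the
trigonometric and rational forms of \eqref{eq:R} and \eqref{eq:RLL}, written with
additive spectral parameters.

Theorem \ref{thm:minors} a) can also be derived from the observation in
\cite{RST} that Felder's L-operator, multiplied by shift operators, is a Manin
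matrix. We did not need this, as the induction that proves the row expansion
yields it as well.

The exterior algebras, the cobraiding and the general Laplace expansions of
\cite{Ha} are of independent interest. They are not needed for the main theorem,
and we have not rederived them.

\end{document}
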